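\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
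\newcommand{\spa}{\operatorname{span}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gf}{\varphi}

\begin{document}
\title{Parallel spinors and indecomposable holonomy groups\\ on pseudo-Riemannian spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the holonomy algebras of pseudo-Riemannian spin manifolds with parallel spinors, provided that no parallel totally isotropic distribution has rank greater than two. This covers all irreducible manifolds and all manifolds of index two. In this range Berger's criterion is sufficient. We show that it fails in index three.
\end{abstract}

\section{Introduction}

M.~Y.~Wang \cite{Wa89} characterised the simply connected irreducible Riemannian manifolds with parallel spinors by their holonomy. H.~Baum and I.~Kath \cite{BK99} did the same for irreducible, non-locally symmetric manifolds of arbitrary signature. They found the holonomy algebras
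\[
\fsu(p,q),\ \ \fsp(p,q)\ \ (p+q\ge2),\quad \fg_2,\ \ \fg_{2(2)}^*,\ \ \fg_2^\CC,\quad \fspin(7),\ \ \fspin(4,3),\ \ \fspin(7)^\CC,
\]
with $N=2,\ p+q+1,\ 1,1,2,\ 1,1,1$ independent parallel spinors, respectively. We write $\cL$ for this list, with either sign of the metric and without $\fsu(1,1)$, which is reducible on $\RR^{2,2}$.

In indefinite signature, Wu's splitting theorem \cite{Wu64} leads only to \emph{indecomposable} holonomy algebras. These preserve no proper non-degenerate subspace, but may preserve isotropic ones. For them the problem was solved in index one by T.~Leistner \cite{Le07}. In higher index there are results on special classes, among them low dimensions and pure spinors \cite{Br00}, bi-invariant metrics \cite{BK03}, completely reducible holonomy \cite{Ik04}, $\mathrm G_2^*$-structures \cite{FK19} and K\"ahler metrics of index two \cite{Ga19}. A.~Galaev \cite{Ga04} showed that from index two on, an arbitrary subalgebra of $\fso(r-2,s-2)$ can occur as the reductive part of a holonomy algebra. So any classification has to contain a free subalgebra as a parameter. The conformal holonomy algebras in $\fso(2,n)$, which obey a different criterion, were recently classified by M.~Hammerl \cite{Ha26}.

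In this paper we drop the assumption of non-symmetry, and we replace irreducibility by the condition that invariant totally isotropic subspaces have dimension at most two. The method is to solve the Bianchi identity in the stabiliser of a null plane and then to integrate the structure equations for all resulting algebras.

We need some notation. Let $V=\RR^{r,s}$ and identify $\fso(V)$ with $\Lambda^2V$ by $(u\wedge v)w=\la u,w\ra v-\la v,w\ra u$. For a null (that is, totally isotropic) line or plane $P$ choose a Witt decomposition $V=P\oplus E\oplus Q$, where $Q$ is null and dual to $P$, and $E=(P\oplus Q)^\perp$. If $P$ is a plane, let $p_1,p_2$ and $q_1,q_2$ be dual bases and put
\[
z=p_1\wedge p_2,\qquad H=q_1\wedge p_1-q_2\wedge p_2,\qquad B=q_2\wedge p_1 .
\]
The stabiliser of $P$ is $\fp(E)=\fgl(P)\oplus\fso(E)\oplus(P\wedge E)\oplus\Lambda^2P$. We write its elements accordingly as $X=X_P+X_E+X_1+X_2$. For a subalgebra $\fh\subset\fp(E)$ put
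\[
\fa=\{X_P\mid X\in\fh\},\quad \fg=\{X_E\mid X\in\fh\},\quad
\fn=\{X_1\mid X\in\fh,\ X_P=X_E=0\}.
\]
For a subspace $U\subset P\wedge E$ put
\[
w(U)=\spa\{x\wedge y\mid p_1\wedge x+p_2\wedge y\in U\}\subset\fso(E).
\]
An \emph{arm} on a non-degenerate subspace $E_i\subset E$ is an algebra $\ft_i=\fg_i\ltimes(l_i\wedge E_i)$ with $0\ne l_i\in P$. Here either $\fg_i\subset\fso(E_i)$ belongs to $\cL$, or $\dim E_i=1$ and $\fg_i=0$. If $\fg_i$ is $\fg_2^\CC$ or $\fspin(7)^\CC$, then $E_i^\CC$ is the sum of a module $\hat E_i$ and its conjugate. In this case we also allow $l_i\in P^\CC$ and read $l_i\wedge E_i$ as $\Re(l_i\wedge\hat E_i)$.

\begin{theorem}\label{main}
Let $\fh\subset\fso(r,s)$, $r+s\ge2$, be indecomposable and preserve no totally isotropic subspace of dimension greater than two. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\fh$ is the holonomy algebra of a simply connected spin manifold with a non-trivial parallel spinor.
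\item[(b)] $\fh$ is a Berger algebra and annihilates a non-zero spinor.
\item[(c)] For a suitable Witt decomposition, $\fh$ is one of the algebras below.
\end{itemize}
\begin{enumerate}
\item $\fh\in\cL$, or $\fh=\fsu(1,1)\subset\fso(2,2)$.
\item $P$ is a line, $E=E_1\oplus\dots\oplus E_k$ is an orthogonal sum, and $\fh=\ft_1\oplus\dots\oplus\ft_k$ is a sum of arms.
\end{enumerate}
In the other cases $P$ is a plane, $E=E'\oplus E_1\oplus\dots\oplus E_k$ is an orthogonal sum, $k\ge0$, and
\[
\fh=\fh'\ltimes(\ft_1\oplus\dots\oplus\ft_k),
\]
where $\fh'\subset\fp(E')$ is a subalgebra preserving the lines $\CC l_i$, with data $\fa,\fg',\fn'$.
\begin{enumerate}\setcounter{enumi}{2}
\item $E'=0$, $\fh'=0$, and the real and imaginary parts of the $l_i$ span $P$.
\item $E'=0$, all $l_i=p_1$, and $\fh'=\spa(H+cz,B)$ with $c\in\{0,1\}$.
\item $z\in\fh'$, $\fg'\subset w(\fn')$, $\fa\subset\fsl(P)$, and $\fg'$ annihilates a non-zero spinor of $E'$.
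\item $k=0$, $z\in\fh$, $\fg\subset w(\fn)$, and $\fh$ annihilates a spinor $\gf$ with $l\cdot\gf\ne0$ for all $0\ne l\in P$.
\end{enumerate}
\end{theorem}

The space $\fP$ of parallel spinors is described in Section~\ref{s-fixed}. Cases 2--4 give
\[
N=2^{[e/2]}N_1\cdots N_k,
\]
where $e$ is the number of odd-dimensional $E_i$ and $N_i$ is the number belonging to $\fg_i$ (with $N_i=1$ if $\fg_i=0$). All parallel spinors are then isotropic. The only exception is case 4 with $k=c=0$, where $N=2$. Unlike in the irreducible case, $r$, $s$ and $N$ do not determine the holonomy. For example, in case 3 with four one-dimensional $E_i$ the cross ratio of the lines $\RR l_i$ is a continuous invariant.

In index at most two the assumption on isotropic subspaces holds automatically.

\begin{corollary}
For $r\le2$, Theorem~\ref{main} lists all indecomposable holonomy algebras with parallel spinors, and every Berger algebra in $\fso(r,s)$ which annihilates a non-zero spinor is a holonomy algebra. For $r=2$, the spinor condition in case 6 says that $\fh\subset\fsu(1,m)$, $s=2m$, for a complex structure preserving $P$.
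\end{corollary}

The bound two is optimal, both here and for the equivalence of (a) and (b).

\begin{theorem}\label{three}
For $r\ge3$ and $s\ge19$ there is a Berger algebra in $\fso(r,s)$ which annihilates a non-zero spinor and is not a holonomy algebra. For $(r,s)=(3,19)$ it is indecomposable.
\end{theorem}

We do not classify the algebras with larger invariant isotropic subspaces. It is stated in \cite{Ga19} that certain Berger subalgebras of $\mathfrak u(1,m)$ are not holonomy algebras, and on this point our results differ. Section~\ref{s-metrics} gives an explicit metric for one of them. No result of \cite{Ga19} is used here.

Sections~\ref{s-spin} and \ref{s-facts} collect facts on spinors and Berger algebras. Section~\ref{s-berger} proves that (b) implies (c), case by case. Sections~\ref{s-metrics} and \ref{s-fixed} construct the metrics and find their parallel spinors. Section~\ref{s-three} proves Theorem~\ref{three}.

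\section{Spinor representations}\label{s-spin}

Let $\Delta(V)$ be the complex spinor module, with $v\cdot v=-\la v,v\ra$. The element $u\wedge v$ acts by $\frac14(uv-vu)$. On a simply connected spin manifold, $\fP$ is the subspace $\Delta(V)^\fh$ annihilated by the holonomy algebra $\fh$.

A Witt decomposition gives $\Delta(V)=\Lambda P\otimes\Delta(E)$, where $P$ acts by exterior multiplication. The space $P\wedge E$ raises the degree by one, and $z$ maps degree $0$ isomorphically onto degree $2$. The element $X_0=X_P+X_E$ preserves the degree and acts by its natural action minus $\frac12\tr X_P$. The top degree part
\[
\Delta^P=\{\gf\mid P\cdot\gf=0\}\cong\Delta(E)
\]
is isotropic for the invariant Hermitian product. Put $\fh_0=\{X_0\mid X\in\fh\}$. If $\fh$ annihilates $\gf$, then $\fh_0$ annihilates the lowest non-zero component of $\gf$.

We call $\fg\subset\fso(E)$ \emph{anisotropic} if it preserves no non-zero totally isotropic subspace. Then every invariant subspace is non-degenerate, so $E$ is completely reducible and $\fg$ is reductive. Central elements are \emph{elliptic}, that is, semisimple with imaginary eigenvalues. Indeed, a non-zero nilpotent or hyperbolic part would produce an invariant isotropic subspace. Consequently:
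\begin{itemize}
\item[(A)] If $\fg$ is anisotropic and preserves a line $\CC\chi\subset\Delta(E)$, it acts on it by an imaginary character. Moreover $x\cdot\chi\ne0$ for $0\ne x\in E$.
\end{itemize}
The second assertion holds because $\{x\mid x\cdot\chi=0\}$ is invariant and isotropic.

\section{Some facts on Berger algebras}\label{s-facts}

Let $K(\fh)$ be the kernel of the wedge product $S^2\fh\to\Lambda^4V$. Its elements, viewed as maps $R:\Lambda^2V\to\fh$, are the curvature tensors with values in $\fh$. We call $\fh$ a \emph{Berger algebra} if it is spanned by their values. By the Ambrose--Singer theorem every holonomy algebra is a Berger algebra, so (a) implies (b). A \emph{weak curvature tensor} is a linear map $\Pi:E\to\fso(E)$ with
\[
\la\Pi(x)y,v\ra+\la\Pi(y)v,x\ra+\la\Pi(v)x,y\ra=0 .
\]
We use the following published results.
\begin{itemize}
\item (Leistner \cite{Le07}) A subalgebra of $\fso(n)$ which is spanned by the values of weak curvature tensors with values in it is a Riemannian holonomy algebra.
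\item (Wang \cite{Wa89}) A non-zero irreducible Riemannian holonomy algebra which annihilates a spinor is $\fsu(m)$, $\fsp(m)$, $\fg_2$ or $\fspin(7)$.
\item (See \cite{Br87,Br96}.) The algebras of $\cL$ and $\fsu(1,1)$ are holonomy algebras of analytic metrics.
\end{itemize}

\begin{lemma}\label{blocks}
Let $\fg\subset\fso(E)$ be anisotropic. Let $\fk$ be an ideal spanned by the values of weak curvature tensors $\Pi:E\to\fk$. Then there are an orthogonal $\fg$-invariant decomposition $E=E_0\oplus\bigoplus E_i$ and ideals $0\ne\fg_i\subset\fso(E_i)$ of $\fg$ with $\fk=\bigoplus\fg_i$. Each $E_i$ is $\fg$-irreducible, $\Pi(E_0)=0$, and $\Pi(E_i)\subset\fg_i$.

If $\fg_i$ annihilates a spinor, it is simple. Its complexification is then one of the following representations $\hat\fg\subset\fso(\hat E)$, or the sum of two conjugate copies of one:
\begin{equation}\label{list}
\begin{array}{ll}
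\fsl(m,\CC)\text{ on }U\oplus U^*\ (m\ge3),\quad& \fsp(m,\CC)\text{ on }U\otimes\CC^2\ (m\ge1),\\
\fg_2^\CC\text{ on }\CC^7,& \fspin(7)^\CC\text{ on }\CC^8 .
\end{array}
\end{equation}
Here $U$ is the standard module. If in addition $\fg_i$ is irreducible on $E_i$, then $\fg_i\in\cL$.
\end{lemma}

\begin{proof}
Under $\fk$, the space $E^\CC$ is the orthogonal sum of a trivial module and non-trivial orthogonally indecomposable modules $\hat E_j$. Each of these is irreducible or of the form $U\oplus U^*$ with $U$ irreducible. The cyclic identity shows that $\Pi(x)$ annihilates $\hat E_j$ for $x\perp\hat E_j$. Hence $\fk^\CC=\bigoplus\hat\fg_j$ with $\hat\fg_j\subset\fso(\hat E_j)$.

The $\hat E_j$ are pairwise non-isomorphic. They are therefore preserved by $\fg$ and permuted by conjugation, and the orbits of conjugation define the $E_i$. A $\fg$-invariant subspace of $E_i$ is non-degenerate, hence $0$ or $E_i$.

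By Schur's lemma, $\hat\fg_j$ is semisimple up to the scalars on $U$. So it is the complexification of an irreducible subalgebra of some $\fso(n)$. The cyclic identity is linear, so the theorems of Leistner and Wang apply to this subalgebra and give (\ref{list}). The irreducible real representations with such a complexification are those of $\cL$.
\end{proof}

Now let $\fh\subset\fp(E)$ and $R\in K(\fh)$. We separate the Bianchi identity according to the numbers of factors from $P$, $E$ and $Q$, where $\fgl(P)=Q\wedge P$.
\begin{itemize}
\item[(B1)] The component of $R$ in $\fgl(P)\odot\fso(E)$ vanishes. Thus $R(\Lambda^2E)_P=0$ and $R(P\wedge V)_E=0$. The component in $S^2\fso(E)$ is itself a curvature tensor.
\end{itemize}
If $P$ is a plane, we obtain two more conditions.
\begin{itemize}
\item[(B2)] Let $\lambda_R=\sum C_a\odot n_a$ be the component in $\fgl(P)\odot(P\wedge E)$; it encodes $R(Q\wedge E)_P$. Then $\sum C_a^\dagger n_a=0$, where $C^\dagger=\tr C\cdot\Id-C$. This holds because $C\wedge n=\Id\wedge C^\dagger n$ and $n\mapsto\Id\wedge n$ is injective.
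\item[(B3)] Let $A_R\otimes z$ be the component in $\fso(E)\otimes\RR z$. If the component in $S^2(P\wedge E)$ lies in $S^2U$, then $A_R\in w(U)$. This holds because $n\wedge n=-2z\wedge x\wedge y$ for $n=p_1\wedge x+p_2\wedge y$.
\end{itemize}
The maps $x\mapsto R(v\wedge x)_E$ are weak curvature tensors on $E$. The span $\fk$ of all $R(V\wedge P^\perp)_E$ is an ideal of $\fg$, since $K(\fh)$ and $V\wedge P^\perp$ are $\fh$-invariant. If $\fg$ is anisotropic, Lemma~\ref{blocks} applies to $\fk$, and we call the $\fg_i$ the \emph{blocks}. For a Berger algebra, $\fg=\fk$ if $P$ is a line, and $\fg=\fk+\spa\{A_R\}$ if $P$ is a plane.

Let $P$ be a plane. Then $\heis=(P\wedge E)\oplus\RR z$ has the bracket $[l\wedge x,l'\wedge y]=\la x,y\ra\, l\wedge l'$. Conjugating $\fh$ by $\exp\heis$ amounts to changing $E$ and $Q$. It does not affect $\fh_0$, $\fn$ or the blocks. Let $M_0\subset P\wedge E$ be the largest $\fh_0$-submodule on which $\fh_0$ acts nilpotently.

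\begin{lemma}\label{untwist}
Let $\fg$ be anisotropic, and let $\fa$ be reductive or a Borel subalgebra of $\fsl(P)$. Then $E$ and $Q$ can be chosen such that $X_1\in\fn+M_0$ for all $X\in\fh$. If $M_0\ne0$, then $\fa$ annihilates a non-zero vector of $P$ or lies in some $\fso(2)\subset\fsl(P)$.
\end{lemma}

\begin{proof}
The map $X_0\mapsto X_1+\fn$ is a cocycle of $\fh_0$ with values in $(P\wedge E)/\fn$. Conjugation by $\exp(P\wedge E)$ adds an arbitrary coboundary.

If $\fa$ is reductive, so is $\fh_0$. Then $M_0$ has an invariant complement, which splits into submodules on each of which a central element or the Casimir element is invertible. All their quotients have trivial cohomology.

If $\fa=\spa(H,B)$, the common quotient $\fg/(\fh_0\cap\fso(E))\cong\fa/(\fh_0\cap\fgl(P))$ is reductive and solvable, hence abelian. So $\fh_0$ contains an element $H+D$ with $D$ central in $\fg$. Its eigenvalues on the space of $1$-cochains have odd integers as real parts. Since it acts trivially on cohomology, $H^1=0$.

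If $M_0\ne0$, there is a non-zero invariant element of $P\wedge E\cong\mathrm{Hom}(P^*,E)$. Its image is $\fg$-invariant of dimension at most two, hence definite. If it has rank one, $\fa$ annihilates a vector. If it has rank two, $\fa$ preserves a definite form.
\end{proof}

\section{The Berger algebras with a fixed spinor}\label{s-berger}

Let $\fh$ satisfy the assumptions of Theorem~\ref{main} and condition (b), with fixed spinor $\gf$.

\subsection{No invariant null plane}

If $\fh$ is irreducible, Lemma~\ref{blocks} with $\fg=\fk=\fh$ gives $\fh\in\cL$. Otherwise $\fh$ preserves a degenerate subspace and its radical. Let $P$ be an invariant totally isotropic subspace of maximal dimension. Then $\fg$ is anisotropic.

Suppose that $P=\RR p$ is a line. The lowest component $\chi$ of $\gf$ satisfies $X_E\chi=\pm\frac12X_P\chi$. By (A), $\fa=0$ and $\fg\chi=0$. Since $\fg=\fk$, all blocks belong to $\cL$, and $\fg$ is semisimple. By the Levi--Malcev theorem we may assume that $\fh=\fg\ltimes(p\wedge W)$ with $W\subset E$. The subspace $W^\perp\subset E$ is $\fh$-invariant and non-degenerate, so $W=E$. Splitting $E_0$ into lines, we arrive at case 2.

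From now on $P$ is a plane.

\subsection{The lowest component of the spinor}

\begin{lemma}\label{cases}
After replacing $P$ by another invariant null plane if necessary, one of the following holds.
\begin{itemize}
\item[(I)] $\fa\subset\fsl(P)$, and $\fg$ annihilates a spinor.
\item[(II)] $l\cdot\gf\ne0$ for all $0\ne l\in P$. There is a homomorphism $\rho:\fg\to\fsl(P)$ with $X_P\in\rho(X_E)+\RR\,\Id$ for all $X\in\fh$. Its image is $0$, $\fso(2)$ or $\fsl(P)$, and its kernel annihilates a spinor.
\end{itemize}
\end{lemma}

\begin{proof}
If the lowest component has degree $0$ or $2$, then (A) gives (I). So let it be $\gf_1\in P\otimes\Delta(E)$. Here $X_P$ acts through its trace-free part $X_P^\circ$.

Suppose that $\gf_1$ is not of the form $l\otimes\chi$ with $l\in P$. Then it is annihilated by no non-zero element of $P$ or of $\fsl(P)$. Hence $X_P^\circ=\rho(X_E)$ for a homomorphism $\rho$, whose kernel annihilates $\gf_1$. For central $D$, the hyperbolic and nilpotent parts of $\rho(D)+D$ are those of $\rho(D)$. They annihilate $\gf_1$, so $\rho(D)$ is elliptic. This gives (II).

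Now let $\gf_1=p_1\otimes\chi$. Then $X_P^\circ p_1=\mu p_1$ and $X_E\chi=-\mu\chi$ with $\mu$ real, so $\mu=0$ by (A). Thus $\fg\chi=0$ and $\fa\subset\spa(\Id,B)$. If $\fa\subset\fsl(P)$, we have (I). Otherwise Lemma~\ref{untwist} allows us to assume $X_1\in\fn$ for all $X\in\fh$. If $p_1\wedge x+p_2\wedge y\in\fn$, then $y\cdot\chi=0$, so $y=0$ by (A). Hence
\[
\fh\subset\spa(\Id,B,z)\oplus\fg\oplus(p_1\wedge E).
\]
This algebra preserves the null plane $\spa(p_1,q_2)$ and acts on it with trace zero. So (I) holds for that plane.
\end{proof}

In both cases Lemma~\ref{untwist} applies, and $M_0\ne0$ forces $\dim\fa\le1$. In both cases the ideal $\fc=\fh_0\cap\fso(E)$ of $\fg$ annihilates a spinor. We call a block \emph{uncoupled} if it lies in $\fc$, and \emph{coupled} otherwise.

\subsection{Uncoupled blocks}\label{ss-unc}

By Lemma~\ref{blocks} the sum $\fg_u$ of the uncoupled blocks is semisimple. By the Levi--Malcev theorem we may assume $\fg_u\subset\fh$. Decomposing $\fh$ under $\fg_u$ gives
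\[
\fh=\fh^c\oplus\bigoplus_{\fg_i\subset\fc}(\fg_i\oplus\fn_i),\qquad \fn_i=\fh\cap(P\wedge E_i),
\]
where $\fh^c$ is the centraliser of $\fg_u$. We have $\fn_i\neq0$, since $E_i$ is not $\fh$-invariant. The smallest subspace $F$ with $\fn_i\subset P\wedge F$ is $\fg$-invariant, so it equals $E_i$. We claim that one of the following holds:
\begin{itemize}
\item[(i)] $\fg_i\subset w(\fn_i)$ and $z\in[\fn_i,\fn_i]$;
\item[(ii)] $\fn_i=\Re(l_i\wedge\hat E)$ for some $l_i\in P^\CC$, which is real if $\hat E=E_i^\CC$.
\end{itemize}
It suffices to consider the submodule $\hat\fn=\fn_i^\CC\cap(P^\CC\wedge\hat E)$ for each representation in (\ref{list}).

If $\hat E$ is irreducible, then $\hat\fn=P_1\wedge\hat E$ with $0\ne P_1\subset P^\CC$. We get (ii) if $P_1$ is a line, and (i) otherwise.

For $\fsl(m,\CC)$ we have $\hat\fn=(P_1\wedge U)\oplus(P_2\wedge U^*)$ with $P_1,P_2\ne0$. If $P_1=P_2$ is a line, we get (ii). Otherwise $w(\hat\fn)\supset U\wedge U^*$ and the bracket is non-zero, which gives (i).

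For $\fsp(m,\CC)$ we have $\hat\fn=U\otimes T$, where $T\subset P^\CC\otimes\CC^2$ lies in no subspace $P^\CC\otimes f$. If all elements of $T$ have rank at most one, then $T=l\otimes\CC^2$ and we get (ii). Otherwise $T$ contains some $p_1\otimes f_1+p_2\otimes f_2$ of rank two. Then the bracket is non-zero, and $w(\hat\fn)$ contains the elements $(u\otimes f_1)\wedge(u\otimes f_2)$, which span $\fsp(m,\CC)$. This gives (i).

\subsection{Coupled blocks}

\begin{lemma}\label{coupled}
If $\fg_i$ is coupled, then $M_0=0$, $\fg_i\subset w(\fn)$ and $z\in\fh$.
\end{lemma}

\begin{proof}
In case (I), $\fg_i$ is simple and embeds into a quotient of $\fa$. So $\fa=\fsl(P)$ and $X_P=\rho(X_E)$ for a homomorphism $\rho$ with $\rho(\fg_i)=\fsl(P)$. In case (II) we have $\rho(\fg_i)\ne0$, since otherwise $\fg_i$ would be simple and hence lie in $\fc$. So in both cases $\rho(\fg_i)=\rho(\fg)$ is $\fso(2)$ or $\fsl(P)$.

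The block $\fg_i$ is spanned by the $R(v\wedge x)_E$ with $x\in E_i$. Since it does not lie in $\fc$, in every Witt decomposition some $\lambda_R$ has a non-zero component in $\fgl(P)\odot(P\wedge E_i)$. By (B2), $\fa$ is then not spanned by a single invertible element. Thus $\dim\fa\ge2$ and $M_0=0$. By Lemma~\ref{untwist} we may assume that $X_1\in\fn$ for all $X\in\fh$. Then $\lambda_R\in\fa\odot\fn$.

\emph{The case $\rho(\fg)=\RR J$, with $Jp_1=p_2$, $Jp_2=-p_1$.} Write $\lambda_R=\Id\odot n+J\odot n'$. Condition (B2) says $n=Jn'$. So $n'$ lies in $\fn\cap J\fn$. This space is invariant under $\fh_0$ and $\fa$, hence under $\fg$. It meets $P\wedge E_i$ non-trivially, because $\fg_in'\ne0$.

The centre of $\fg_i$ is non-zero and elliptic, and $E_i$ is $\fg$-irreducible. So the centre contains a complex structure $I$ of $E_i$. As $I$ and $J$ commute, $\fn$ meets, and hence contains, one of the two irreducible $\fg$-modules $\{p_1\wedge x\pm p_2\wedge Ix\mid x\in E_i\}$. The bracket on these modules is non-zero, and the $x\wedge Ix$ span $\mathfrak u(E_i,I)\supset\fg_i$.

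\emph{The case $\rho(\fg)=\fsl(P)$.} Write $\fg=\fs\oplus\ker\rho$ with a simple ideal $\fs\subset\fg_i$. Then $E_i=S^dP\otimes F$ with $d\ge1$ and $F$ irreducible under $\ker\rho$. Under the elements $\rho(D)+D$, $D\in\fg$, which preserve $\fn$, the space $P\wedge E_i$ is the sum of the two non-isomorphic irreducible modules $U_\pm=S^{d\pm1}P\otimes F$.

For $q\in Q$ and $x\perp E_i$ we have $R(q\wedge x)_E\in\ker\rho$, so $R(q\wedge x)_P$ is a scalar. By (B2) it vanishes. Thus $0\ne\lambda_R\in\fa\odot(\fn\cap(P\wedge E_i))$, and $\fn$ contains a module $U=S^{d'}P\otimes F$ with $d'=d\pm1$. For $d=1$ we may take $d'=2$. Indeed, $U_-$ then consists of the tensors $(p_1\otimes p_2-p_2\otimes p_1)\otimes f$, and (B2) has no non-zero solution in $\fgl(P)\odot U_-$.

Write $[n,n']=\Omega(n,n')z$. The symplectic form $\Omega$ is non-degenerate on $U$, so $z\in\fh$. Let $\pi$ be the $\Omega$-orthogonal projection onto $U$. For $D\in\fg_i$, the map $Y_D=\pi\circ(\rho(D)+D)$ lies in $\fsp(U,\Omega)$. It is therefore a linear combination of maps $\Omega(n,\cdot)n$ with $n=p_1\wedge x+p_2\wedge y\in U$. The partial trace $\tr_P$ of such a map over $P$ is $x\wedge y$. Hence $\tr_PY_D\in w(\fn)$.

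For $D\in\fg_i\cap\ker\rho$, Schur's lemma gives $\tr_PY_D=\frac{d'+1}{d+1}D$. For $D\in\fs$, equivariance gives $\tr_PY_D=\kappa D$ with a constant $\kappa$. Take dual bases $D_a,D^a$ of $\fs$, normalised so that $\sum D_aD^a$ acts on $S^mP$ by $m(m+2)$. Comparing the Casimir elements of $P$, $S^dP$ and $S^{d'}P$ in $\sum_a\tr(Y_{D_a}D^a)$, we find
\[
\kappa\,(d+1)\,d(d+2)=\tfrac12(d'+1)\bigl(d'(d'+2)+d(d+2)-3\bigr).
\]
This is positive, since $(d,d')\ne(1,0)$. Hence $\fg_i\subset w(\fn)$.
\end{proof}

\subsection{The case $z\in\fh$}

Write $\fg=\fg_u\oplus\fg^c$, where $\fg^c$ is the centraliser of $\fg_u$.

\begin{lemma}\label{rest}
We have $\fg^c\subset w(\fn)$. If $\fg^c\ne0$, then $z\in\fh$.
\end{lemma}

\begin{proof}
The space $w(\fn)$ is $\fg$-invariant. Suppose first that there is a coupled block. By Lemmas~\ref{coupled} and \ref{untwist} we may assume that all $X_1$ lie in $\fn$. By (B3) all $A_R$ lie in $w(\fn)$. So $\fg$ is the sum of $\fg_u$ and the ideal $\fg\cap w(\fn)$, which therefore contains $\fg^c$.

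Now suppose that $\fk=\fg_u\subset\fh$. Project $R\in K(\fh)$ to the $\fg_u$-invariant part of $K(\fh)$. This replaces $A_R$ by its component in $\fg^c$, and these components span $\fg^c$. The component of $R$ in $\fso(E)\odot(P\wedge E)$ is now an invariant element of $\fg_u\odot(P\wedge E)$. It vanishes, because no module in (\ref{list}) contains the adjoint module. The component in $S^2\fso(E)$ lies in $K(\fg_u)\subset K(\fh)$, and we subtract it.

After this, applying $X\mapsto X_E$ to the first factor of $R\in\fh\otimes\fh$ gives $A_R\otimes z$. This property does not depend on the Witt decomposition, so we may now use the one from Lemma~\ref{untwist}. Let $A_R\ne0$. Then $z\in\fh$. Choose $Y\in\fh$ with $Y_E=A_R$. Then
\[
R-Y\otimes z-z\otimes Y\in S^2\fh^\flat,\qquad \fh^\flat=\{X\in\fh\mid X_E=0\}.
\]
By (B3), $A_R\in w(U)$ for $U=\{X_1\mid X\in\fh^\flat\}\subset\fn+M_0$.

If $M_0=0$ or $\fh^\flat\subset\heis$, then $U=\fn$ and we are done. Otherwise $\dim\fa=1$ and $\fh_0=\fa\oplus\fg$. Then $\fn$ is $\fg$-invariant and $\fg$ annihilates $M_0$. So the orthogonal projection $E\to\fg E$ fixes $A_R$ and maps $U$ into $\fn$. Again $A_R\in w(\fn)$.
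\end{proof}

Return to the decomposition of Section~\ref{ss-unc}. For a block of type (ii), the projection onto $\hat E$ maps $w(\fn)$ into $w(l_i\wedge\hat E)=0$. By Lemma~\ref{rest}, $\fg^c$ acts trivially on $E_i$. So $\fg_i$ is irreducible on $E_i$, it belongs to $\cL$, and $\ft_i=\fg_i\oplus\fn_i$ is an arm.

Let $E'$ be the orthogonal complement of these $E_i$. Let $\fh'\subset\fp(E')$ be the sum of $\fh^c$ and the $\fg_i\oplus\fn_i$ of type (i). Then $\fh=\fh'\ltimes\bigoplus\ft_i$, and $\fh'$ preserves the lines $\CC l_i$. Projecting to $E'$ gives $\fg'\subset w(\fn')$.

If $z\in\fh$, then (I) gives case 5. In (II) there are no arms, since an arm which annihilates $\gf$ forces $l_i\cdot\gf=\bar l_i\cdot\gf=0$. This is case 6.

\subsection{The case $z\notin\fh$}

Now $\fg^c=0$ and all blocks are of type (ii). Hence $\fg'=0$, and $E'$ is definite because $\fg$ is anisotropic. Also $[\fn,\fn]=0$. Since $\fg=\fc$, either $\fa\subset\fsl(P)$ or $\fa=\RR\,\Id$.

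We first show that $\fh'$ is a Berger algebra on $V'=P\oplus E'\oplus Q$. Complexify $R\in K(\fh)$. The components involving $\fh'$ lie in $S^2\fh'$, $\fh'\odot\hat\fg_j$ and $\fh'\odot(l_j\wedge\hat E_j)$. Consider the parts of the Bianchi identity in $\Lambda^4V'$, $\Lambda^2V'\wedge\Lambda^2\hat E_j$ and $\Lambda^3V'\wedge\hat E_j$. They show that the first component lies in $K(\fh')$, that the second vanishes, and that the third is a sum of terms $X\odot(l_j\wedge x)$ with $X\wedge l_j=0$. For such $X$ we have $X\odot X\in K(\fh')^\CC$. This proves the assertion.

Suppose that $\dim\fa=1$. Then $\fh'=\RR X\oplus(\fh'\cap\heis)$, and some $R\in K(\fh')$ has the form
\begin{equation}\label{line}
R=\kappa\,X\odot X+X\odot n+S,\qquad n\in\fh'\cap\heis,\quad S\in S^2(\fh'\cap\heis),
\end{equation}
with $(\kappa,n)\ne0$. If $X_P$ is invertible, then $X_P\wedge X_P\ne0$ gives $\kappa=0$, and (B2) gives $n\in\RR z\cap\fh=0$. This is a contradiction. So $\fa\subset\fsl(P)$, and either $\fa=0$ or we may assume $B\in\fa$.

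If $B\in\fa$ and $n=p_1\wedge x+p_2\wedge y\in\fn'$, then $0=[Bn,n]=\la y,y\ra z$. So in this case $\fn'\subset p_1\wedge E'$, and all $l_i$ can be taken to be $p_1$. Four possibilities remain.

\medskip\noindent\emph{$\fa=\fsl(P)$.} The last argument, applied to two independent nilpotent elements, gives $\fn=0$. So $\fh$ is conjugate to $\fsl(P)$, and $E=0$ by indecomposability. This is $\fsu(1,1)$.

\medskip\noindent\emph{$\fa=\spa(H,B)$.} By Lemma~\ref{untwist} for $\fh'$ we may assume that $H+cz\in\fh'$, and that $\fh'$ contains $B$ and $\fn'$ modulo $z$. Taking brackets with $H+cz$ shows that $B\in\fh'$ and $\fn'\subset\fh'$. Indecomposability gives $\fn'=p_1\wedge E'$, which is a sum of arms. Rescaling $p_1$ and $q_1$ gives $c\in\{0,1\}$. This is case 4.

\medskip\noindent\emph{$\fa=\RR B$.} In (\ref{line}) we may write $X=p_1\wedge v+p_2\wedge y$ and $n=p_1\wedge x$, where $y\in E'$, $x\in E'\oplus\RR p_2$ and $v\in-q_2+E'+\RR p_2$. The Bianchi identity reads $z\wedge y\wedge(2\kappa v+x)=0$. If $y\ne0$, then $\kappa=0$ and $x=\mu y+\nu p_2$, where $\mu\ne0$ because $z\notin\fh$. But then $[X,n]=-\mu\la y,y\ra z\ne0$, a contradiction.

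So $y=0$, and $\fh'=p_1\wedge W$ for a subspace $W\not\ni p_2$ of $L=E'\oplus\spa(p_2,q_2)$. The non-zero space $W^\perp\subset L$ is annihilated by $\fh$. It is therefore totally isotropic, and hence a line. In a new Witt basis of $L$ we have $W=E'\oplus\RR q_2$. With respect to the plane $\spa(p_1,q_2)$ this is case 5, with $\RR B$ in the role of $\fh'$.

\medskip\noindent\emph{$\fa=0$.} Since $\Omega$ is non-degenerate, conjugation by $\exp(P\wedge E')$ achieves $\fh'=\fn'$. An element of $K(\fh')$ is then a tensor in $S^2P\otimes S^2E'$. It is given by symmetric endomorphisms $S_{11}$, $S_{12}=S_{21}$, $S_{22}$ of $E'$, and its values are spanned by the $p_1\wedge S_{1j}x+p_2\wedge S_{2j}x$. The condition $[\fn',\fn']=0$ gives $S_{1j}S_{2m}=S_{2j}S_{1m}$ for all $j,m$. Hence the $S_{jm}$ commute and $S_{11}S_{22}=S_{12}^2$.

Diagonalising them simultaneously, we see that $\fn'$ is spanned by elements $l\wedge x$. For two such elements with independent $l,l'$, commutativity gives $x\perp x'$. By indecomposability the vectors $x$ span $E'$. So $\fh$ is a sum of arms. If all $l_i$ were multiples of $p_1$, then $\spa(p_2,q_2)$ would be invariant. This is case 3.

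\medskip
Thus (b) implies (c).

\section{Metrics with prescribed holonomy}\label{s-metrics}

The first construction extends Galaev's \cite{Ga04}, which is the case $\fa=0$, $\fn=P\wedge E$. The idea of generating the holonomy by a polynomial in one of two transverse coordinates comes from there.

\begin{proposition}\label{surface}
Let $P$ be a plane and $E$ of any signature. Every subalgebra $\fh\subset\fp(E)$ with $z\in\fh$ and $\fg\subset w(\fn)$ is the holonomy algebra of an analytic metric.
\end{proposition}

\begin{proof}
We construct a $V$-valued coframe $\theta$ and an $\fh$-valued $1$-form $\omega$ with $d\theta+\omega\wedge\theta=0$ near the origin of $\RR^2\times P^\perp\ni(u_1,u_2,y)$. Then $\omega$ is the Levi-Civita form of the metric $\la\theta,\theta\ra$.

Choose a polynomial $A(u_1)\in\fh$ with $A(0)=0$ whose coefficients span $\fh$. Define $b(u_1)\in V$ by $b'=Aq_1$ and $b(0)=q_2$. Put
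\[
\omega_0=A\,du_2,\qquad \theta_0=q_1\,du_1+b\,du_2+dy+\omega_0y .
\]
The forms $\sigma_j=\la p_j,\theta_0\ra$ are a coframe on $\RR^2$ near $0$, and
\[
d\theta_0+\omega_0\wedge\theta_0=A'y\,du_1\wedge du_2=Gy\,\sigma_1\wedge\sigma_2
\]
with an analytic function $G(u_1)\in\fh$. By assumption
\[
G_E=\sum_a c_a(u_1)\,x_{a1}\wedge x_{a2}
\]
for fixed elements $n_a=p_1\wedge x_{a1}+p_2\wedge x_{a2}\in\fn\subset\fh$ and analytic functions $c_a$. Put $f_{aj}=\la x_{aj},y\ra$ and $\lambda_a=f_{a1}\sigma_1+f_{a2}\sigma_2$, and define
\begin{gather*}
\theta=\theta_0+\tfrac12\sum_a c_a\lambda_a(f_{a1}p_1+f_{a2}p_2),\qquad
\omega_1=\omega_0-\sum_a c_a\lambda_an_a+\mu z,\\
\mu=\tfrac12\sum_a c_a(f_{a1}df_{a2}-f_{a2}df_{a1}).
\end{gather*}
Modulo $P$-valued multiples of $\sigma_1\wedge\sigma_2$ we have
\begin{align*}
d\theta+\omega_0\wedge\theta&\equiv G_Ey\,\sigma_1\wedge\sigma_2+\tfrac12\sum_{a,j,m}c_a\,d(f_{aj}f_{am})\wedge\sigma_j\,p_m,\\
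\sum_a c_a\lambda_a\wedge n_a\theta&\equiv G_Ey\,\sigma_1\wedge\sigma_2+\sum_{a,j,m}c_a\,f_{aj}\,df_{am}\wedge\sigma_j\,p_m .
\end{align*}
The difference is $-\mu\wedge z\theta$, because $z\theta=\sigma_1p_2-\sigma_2p_1$. Hence
\[
d\theta+\omega_1\wedge\theta=(\tau_1p_1+\tau_2p_2)\,\sigma_1\wedge\sigma_2
\]
with functions $\tau_j$ which vanish for $y=0$. The form $\omega=\omega_1+(\tau_1\sigma_1+\tau_2\sigma_2)z$ is therefore torsion-free.

The holonomy algebra is contained in $\fh$. On the surface $y=0$ the connection is $\omega_0$. There, parallel transport in the $u_1$-direction is trivial, and the curvature values $A'(u_1)$ span $\fh$. So the holonomy algebra equals $\fh$.
\end{proof}

\begin{remark}
Take $E=\RR^2$, $n=p_1\wedge e_1+p_2\wedge e_2$ and $\fh=\spa(\Id_P,n,z)\subset\fsu(1,2)$. This algebra appears in \cite{Ga19} among the Berger algebras but not among the holonomy algebras. On $\RR^2\times\CC^2\ni(u_1,u_2,v,w)$ put
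\begin{gather*}
\sigma=du_1+(i-\tfrac12u_1^2)du_2,\qquad \varepsilon=dw+\tfrac13u_1^3du_2,\\
\pi=dv+(u_1v-u_1^2w)du_2,\qquad \alpha=u_1du_2,\qquad \beta=u_1^2du_2 .
\end{gather*}
Let $\gamma$ be the real combination of $du_1,du_2$ with $i\gamma\wedge\sigma=(2u_1w-v)\,du_1\wedge du_2$. Then
\[
d\sigma=\alpha\wedge\sigma,\qquad d\varepsilon=-\beta\wedge\sigma,\qquad d\pi=-\alpha\wedge\pi+\beta\wedge\varepsilon-i\gamma\wedge\sigma .
\]
So the metric $2\Re(\pi\bar\sigma)+\varepsilon\bar\varepsilon$ has the Levi-Civita form $\alpha\,\Id_P+\beta n+\gamma z$. Along $v=w=0$ its curvature takes the values $\Id_P+2u_1n$ and $z$. Hence its holonomy algebra is $\fh$.
\end{remark}

The second construction is modelled on the Lorentzian metrics in \cite{Le07}.

\begin{proposition}\label{arms}
Let $\fh'\subset\fp(E')$ be the holonomy algebra of an analytic metric, where $P$ is a line or a plane. Let $\ft_1,\dots,\ft_k$ be arms on mutually orthogonal spaces $E_i\perp E'$, such that $\fh'$ preserves the lines $\CC l_i$. Then $\fh=\fh'\ltimes\bigoplus\ft_i$ is a holonomy algebra.
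\end{proposition}

\begin{proof}
Let $M',M_1,\dots,M_k$ be small balls with analytic metrics of holonomy $\fh',\fg_1,\dots,\fg_k$. The line $\CC l_i$ defines a parallel line bundle in $TM'\otimes\CC$. By the Frobenius theorem it is spanned by a gradient $L_i=\grad u_i$, with $u_i$ real if $l_i$ is real. Symmetry of the Hessian of $u_i$ gives $du_i\wedge\nabla L_i=0$.

Choose a real function $f_i$ on $M_i$ with a non-degenerate critical point. If $l_i$ is not real, the metric on $M_i$ is the real part of a holomorphic metric. We then take $f_i$ holomorphic instead, so that $\grad f_i$ has type $\hat E_i$. On the product, with Levi-Civita connection $\nabla$, put
\[
\theta=\mathrm{id}+\tfrac12\sum\Re(f_i\,du_i\otimes L_i),\qquad
D=\nabla+\tfrac12\sum\Re\bigl(du_i\otimes(\grad f_i\wedge L_i)\bigr).
\]
We have $\la L_i,\theta\ra=du_i$ and $\la\grad f_i,\theta\ra=df_i$. Hence
\[
d^D\theta=\tfrac12\sum\Re\bigl((df_i\wedge du_i+du_i\wedge df_i)L_i\bigr)=0 .
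\]
So $\theta$ identifies $D$ with the Levi-Civita connection of $\la\theta,\theta\ra$. Its holonomy algebra is contained in $\fh$.

Take a base point at which all $df_i$ vanish. Along the slices $M'$ and $M_i$ through this point we have $D=\nabla$, so the holonomy algebra contains $\fh'$ and the $\fg_i$. For $X\in TM'$ and $Y\in TM_i$ the curvature at this point is $-\frac12\Re\bigl(du_i(X)\,\nabla_Y\grad f_i\wedge L_i\bigr)$. These values span $l_i\wedge E_i$.
\end{proof}

This realises the whole list. In cases 2 and 3 take $M'$ flat. In cases 5 and 6 apply Proposition~\ref{surface} to $\fh'$. In case 4 apply it to $\fh'$ with respect to the invariant plane $\spa(p_1,q_2)$, for which $B$ plays the role of $z$. Then attach the arms by Proposition~\ref{arms}. All these metrics are defined on balls, which are simply connected and spin.

\section{The fixed spinors}\label{s-fixed}

Case 1 is contained in \cite{BK99}. Since non-null vectors act invertibly, an arm annihilates $\gf$ if and only if $l_i\cdot\gf=\bar l_i\cdot\gf=0$ and $\fg_i\gf=0$.

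\subsection{Cases 2, 3 and 4}

In cases 2 and 3 we obtain $\fP=\Delta(E)^\fg\subset\Delta^P$. The same holds in case 4 if $k>0$. Indeed, on the kernel of $p_1$ the elements $z$ and $B$ vanish, and the kernel of $H$ there is $\Delta^P$. For $k=0$ we have $\Delta(V)=\Lambda P$. Then $\fP$ is $\Lambda^2P$ if $c=1$, and $\Lambda^0P\oplus\Lambda^2P$ if $c=0$.

As a module over $\bigoplus\fso(E_i)$, the space $\Delta(E)$ is the sum of $2^{[e/2]}$ copies of $\bigotimes\Delta(E_i)$. This gives the formula for $N$ in the introduction. In even dimension, $\Delta^+(E)$ and $\Delta^-(E)$ lie in opposite half-spinor modules of $V$. So the chiral types are those of the $\fg$-fixed spinors of $E$.

\subsection{Cases 5 and 6}

The space $\fP_2=\fP\cap\Delta^P$ equals $\Delta(E)^\fg$ if $\fa\subset\fsl(P)$, and is zero otherwise. So it is non-zero in case 5. In case 6, $\fP\ne0$ by assumption. Hence (c) implies (a), and Theorem~\ref{main} is proved.

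In the Witt decomposition of Lemma~\ref{untwist} we have, more precisely,
\[
\fP=\fP_1\oplus\fP_2,\qquad \fP_1=\{\gf_1\in P\otimes\Delta(E)\mid\fh\gf_1=0\}.
\]
To see this, note that $z\in\fh$ forces $\gf=\gf_1+\gf_2$ for $\gf\in\fP$. Then $\fh_0\gf_1=0$, $\fn\gf_1=0$ and $X_1\gf_1+X_0\gf_2=0$ for $X\in\fh$. The module $\Delta^P$ is completely reducible under $\fh_0$. The first summand lies in $M_0\gf_1$, hence in the trivial submodule. The second lies in the complement $\fh_0\Delta^P$. So both vanish.

\subsection{Index at most two}

A Berger algebra is a direct sum of indecomposable Berger algebras acting on mutually orthogonal subspaces. It annihilates a spinor if and only if each summand does. Taking products of metrics, we obtain the first sentence of the Corollary.

Now let $r=2$ and let $\fh$, $\gf$ be as in case 6. We use the Dirac $2$-form of $\gf$, following F.~Leitner \cite{Lt07}. The invariant Hermitian product is $\la\psi',\psi\ra=i(t_1t_2\psi',\psi)$, where $t_j=(p_j-q_j)/\sqrt2$ and $(\,,)$ is positive definite with $p_j^*=-q_j$. Vectors are skew-adjoint for $\la\,,\ra$. For $\psi\in\Delta^P$ we have $\la\psi',\psi\ra=\frac i2(p_1p_2\psi',\psi)$.

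Define $A\in\fso(V)$ by $\la Av,v'\ra=i\la(v\wedge v')\gf,\gf\ra$. It commutes with $\fh$. Since $z\gf=0$, we have $p\gf\in\Delta^P$ for $p\in P$. For $v\perp p$ it follows that
\[
\la Ap,v\ra=\tfrac14(p_1p_2v\gf,\,p\gf).
\]
This vanishes for $v\in P^\perp$, and $\la Ap_1,q_2\ra=-\frac12(p_1\gf,p_1\gf)\ne0$. As $p_1\in P$ is arbitrary, $A$ preserves $P$ and has no eigenvector in it. So the elliptic part of $A$ is non-zero. The eigenspaces of its square are non-degenerate and $\fh$-invariant. By indecomposability it is a multiple of an $\fh$-invariant complex structure, which preserves $P$. In particular $A$ is invertible.

Since $v\cdot\gf=0$ implies $Av=0$, no non-zero vector annihilates $\gf$. The standard identity $\mathrm{Ric}_R(v)\cdot\gf=0$ now shows that every $R\in K(\fh)$ is Ricci-flat. As $\fh$ is a Berger algebra, $\fh\subset\fsu(1,m)$.

Conversely, $\fsu(1,m)$ fixes non-isotropic spinors \cite{BK99}, and no non-zero vector annihilates such a spinor. This proves the Corollary.

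\section{A Berger algebra of index three}\label{s-three}

Let $V=L\oplus E\oplus L^*$, where $L=\spa(p_1,p_2,p_3)$ and $L^*$ are dual null subspaces. Let $E$ be a Euclidean space of dimension $16$, spanned by vectors $e^a_{ij}$ ($a=1,2$; $i,j=1,2,3$) which are subject only to the two relations $\sum_ie^a_{ii}=0$. With indices modulo $3$, put
\[
z_j=p_{j+1}\wedge p_{j+2},\qquad n^a_j=\sum_ip_i\wedge e^a_{ij},\qquad
\fn=\spa\{n^a_j\},\qquad \fh=\fn\oplus\Lambda^2L .
\]
Then $\fh\subset\fso(3,19)$ is a subalgebra of dimension $9$. It annihilates every spinor $\gf$ with $L\cdot\gf=0$.

We compute $K(\fh)$. For $i\ne m$ the twelve vectors $e^a_{ij}$, $e^a_{mj}$ are linearly independent. So the wedge product is injective on $S^2\fn$. It vanishes on $S^2\Lambda^2L$, and $z_i\wedge n^a_j=p_1\wedge p_2\wedge p_3\wedge e^a_{ij}$. Hence
\[
K(\fh)=S^2\Lambda^2L\oplus\spa(R^1,R^2),\qquad R^a=\sum_jz_j\odot n^a_j .
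\]
In particular $\fh$ is a Berger algebra.

Suppose that $\fh$ is the holonomy algebra of a simply connected manifold. Let $\theta$ and $\omega$ be the canonical form and the connection form on the holonomy bundle. The forms $\sigma_j=\la p_j,\theta\ra$ are closed, because $\fh L=0$. The curvature takes values in $K(\fh)$, so the $\fn$-component of the curvature form is
\[
\sum_{a,j}f_a\,n^a_j\,\sigma_{j+1}\wedge\sigma_{j+2}
\]
with two functions $f_1,f_2$. Since $[\fh,\fh]\subset\Lambda^2L$, this is the $\fn$-component of $d\omega$, and so it is closed. Thus $df_a\wedge\sigma_{j+1}\wedge\sigma_{j+2}=0$ for all $j$, and $f_1,f_2$ are constant. By the Ambrose--Singer theorem,
\[
\fh\subset\Lambda^2L\oplus\spa\{f_1n^1_j+f_2n^2_j\mid j=1,2,3\}.
\]
The right-hand side has dimension at most $6$, a contradiction. The argument is unchanged if we add to $V$ an orthogonal summand on which $\fh$ acts trivially. This covers all $r\ge3$, $s\ge19$.

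Finally, let $\RR^{3,19}=W\oplus W^\perp$ be $\fh$-invariant. If neither summand lay in $L^\perp$, then applying $\Lambda^2L$ would produce a plane of $L$ in each of them, and two such planes intersect. So we may assume $W\subset L^\perp$, that is, $L\subset W^\perp$. Then $\fh W\subset L\cap W=0$. Hence $W$ is orthogonal to all $e^a_{ij}$, so $W\subset L$ and $W=0$. Thus $\fh$ is indecomposable, and Theorem~\ref{three} is proved.

\end{document}
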